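\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of the lattice theorem\\ for orientations of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In 1993, James Propp proved that the orientations of a finite connected
graph with a prescribed circulation form a distributive lattice whose
covering relations are pushing-down moves.
Here I give a one-page proof from the definitions, with no assumption of
acyclicity.
Orientations are encoded by integer potentials, as in earlier work, but
the zero potential is assigned to whichever orientation is being examined.
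The covering relations then come from the fact that every vertex of a
finite directed graph can reach a strong component that no edge leaves.
The proof needs no averaged height-function, no classification or
contraction of forced edges, and no induction on sequences of moves.
It applies equally to edges with arbitrary integer capacities.
\end{abstract}

\section{Statement of results.}

This note gives a short proof of the main theorem of Propp's
article~\cite{Propp}, stated below as Theorem~\ref{main}.
That theorem makes two assertions: a certain set of orientations is a
distributive lattice, and the covering relations of the lattice are
certain local moves.
A quick proof of the first assertion, by integer potentials, was given by
Felsner and Knauer~\cite{FK2}, and I use their method.
The second assertion is what shows that the moves connect all the
orientations, and it is the part that has required more work.
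I show that it can be read off from the same potentials, once the
origin is allowed to move.

Section 2 contains the proof, followed by an example and a count of moves.
Section 3 observes that the proof extends to edges with capacities.
Section 4 credits the ingredients and compares the argument with earlier
ones.

The terminology is that of~\cite{Propp}.
Throughout, $G$ is a finite connected graph on the vertex-set $V$, without
loops but possibly with multiple edges.
An edge $e$ joining $v$ and $w$ gives two {\bf directed edges},
$\vec e=(e,v,w)$ and its reversal $-\vec e=(e,w,v)$, and $\vec E$ denotes
the set of all of these.
A {\bf directed path} is a sequence of directed edges, each starting where
the previous one ends; it is a {\bf directed cycle} if it returns to its
starting point.
Repetitions are allowed, and are counted with multiplicity.
In particular, $\vec e,-\vec e$ is a directed cycle.

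An {\bf orientation} $R$ selects one directed edge from each pair
$\{\vec e,-\vec e\}$.
The selected edges are {\bf forward} and the others {\bf backward}.
The {\bf circulation} of $R$ assigns to each directed cycle its number of
forward edges minus its number of backward edges.
An orientation with circulation $c$ is a {\bf $c$-orientation}.

A vertex $w$ is {\bf accessible} from $v$ if some path of forward edges,
possibly empty, leads from $v$ to $w$.
The classes of mutually accessible vertices (the strong components) are the
{\bf accessibility classes}; we will see that they depend only on $c$.
A class $A$ is {\bf maximal} if no forward edge leaves it, and to
{\bf push down} such a class is to reverse every edge joining $A$ to
$V\setminus A$.

\begin{theorem}[Propp] \label{main}
Suppose that the set $\cR$ of $c$-orientations of $G$ is non-empty, and fix
an accessibility class $A^*$.
There is a distributive lattice on $\cR$ in which $R$ covers $S$ if and only
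if pushing down some maximal class $A\neq A^*$ turns $R$ into $S$.
\end{theorem}

Since a finite poset is determined by its covering relations, the order
in question is the one generated by these moves.

\section{Orientations and potentials.}

I identify each orientation with the function on $\vec E$ that is $1$ on
forward edges and $0$ on backward edges.
Inequalities between functions are meant pointwise, and $\one_A$ is the
indicator function of $A\subseteq V$.
The {\bf gradient} of $p:V\to\Z$ is the function
$$\nabla p\,(e,v,w)=p(w)-p(v)$$
on $\vec E$.
Fix a vertex $v^*$, and call $p$ a {\bf potential} if $p(v^*)=0$.
As $G$ is connected, a potential is determined by its gradient.
For each $R\in\cR$, put
$$L_R=\{\text{potentials } p \text{ with } \nabla p\le R\}.$$

\begin{proposition} \label{bij}
For every $R\in\cR$, the map $p\mapsto R-\nabla p$ is a bijection from
$L_R$ to $\cR$.
\end{proposition}

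\begin{proof}
An orientation has circulation $c$ exactly when its sum around each directed
cycle $C$ is $\frac12(|C|+c(C))$.
So $\cR$ consists of the non-negative integer functions $S$ on $\vec E$ that
have the same cycle sums as $R$.
(Such a function is automatically an orientation, since the cycle
$\vec e,-\vec e$ gives $S(\vec e)+S(-\vec e)=1$.)

Gradients sum to zero around cycles, so $R-\nabla p\in\cR$ for all
$p\in L_R$.
Conversely, given $S\in\cR$, let $p(v)$ be the sum of $R-S$ along a directed
path from $v^*$ to $v$.
Any two such paths give the same sum, since one return path closes both
into cycles.
Thus $p$ is the unique potential with $\nabla p=R-S$, and it lies in $L_R$
because $S\ge0$.
\end{proof}

If $(e,v,w)$ is forward in $R$ and $p\in L_R$, then
$p(v)-p(w)\le R(e,w,v)=0$. That is,
\begin{equation} \label{mono}
\text{\em every $p\in L_R$ is weakly increasing along the forward edges of $R$.}
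\end{equation}
In particular $p$ is constant on each accessibility class of $R$, so every
$S\in\cR$ agrees with $R$ inside that class.
Each class of $R$ therefore lies in a class of $S$, and by symmetry the two
orientations have the same classes.

\begin{proof}[Proof of Theorem~\ref{main}]
Take $v^*\in A^*$, and write $R\succeq S$ when $R-S$ is the gradient of a
non-negative potential.
Let $R$ be any element of $\cR$.
For $p,q\in L_R$ the difference $(R-\nabla p)-(R-\nabla q)$ is
$\nabla(q-p)$, so
$$R-\nabla p\ \succeq\ R-\nabla q \quad\Longleftrightarrow\quad p\le q.$$
Hence Proposition~\ref{bij} identifies $(\cR,\succeq)$ with $(L_R,\le)$,
and under this identification $R$ itself becomes $0$.

The inequalities $p(w)\le p(v)+R(e,v,w)$ that define $L_R$ hold for
$\min(p,q)$ and $\max(p,q)$ whenever they hold for $p$ and $q$.
So $L_R$ is a sublattice of $\Z^V$, and $\cR$ is a distributive lattice.

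The orientations covered by $R$ correspond to the minimal elements of
$$L_R^+=\{p\in L_R:\ p\ge0,\ p\ne0\}.$$
Let $A\ne A^*$ be a maximal class of $R$.
The gradient of $\one_A$ is $1$ on the directed edges entering $A$, all of
which are forward; it is $-1$ on their reversals and $0$ elsewhere.
So $\one_A\in L_R^+$, and $R-\nabla\one_A$ is the result of pushing down $A$.

Now let $p\in L_R^+$, and choose $v$ with $p(v)\ge1$.
Some maximal class $A$ is accessible from $v$, because there are finitely
many classes and a forward path never returns to a class it has left.
By~(\ref{mono}) we have $p\ge1$ on $A$, so $A\ne A^*$ and $p\ge\one_A$.

Thus every element of $L_R^+$ lies above one of the functions $\one_A$, with
$A\neq A^*$ maximal.
These functions have disjoint non-empty supports, so none lies above
another.
They are therefore exactly the minimal elements of $L_R^+$.
As $R$ was arbitrary, the theorem is proved.
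\end{proof}

The following example shows the effect of moving the origin.

\begin{example}
Let $G$ be the 4-cycle $v^*v_1v_2v_3$, and let $R$ consist of the paths
$v^*\to v_1\to v_2$ and $v^*\to v_3\to v_2$.
Listing each potential as $(p(v_1),p(v_2),p(v_3))$, we have
$$L_R=\{(0,0,0),\ (0,1,0),\ (1,1,0),\ (0,1,1),\ (1,1,1),\ (1,2,1)\}.$$
The only minimal element of $L_R^+$ is $(0,1,0)$, the indicator of the sink
$v_2$.
If $S$ is obtained by pushing down $v_2$, then $L_S$ is the translate
$L_R-(0,1,0)$.
The minimal elements of $L_S^+$ are $(1,0,0)$ and $(0,0,1)$, the indicators
of the two sinks of $S$.
\end{example}

Propp also uses his height-functions to show that $|V|(|V|-1)/2$ moves
suffice to pass between any two $c$-orientations, when no class is excluded
from being pushed.
His argument for this bound carries over to potentials, as follows.

\begin{proposition}
Let $R,S\in\cR$, and write $R-S=\nabla p$ with $p:V\to\Z$ normalized so that
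$\min p=0$.
The least number of pushing-down moves that turn $R$ into $S$ is
$\sum_A p(A)$, where $p(A)$ is the value of $p$ on the class $A$.
If there are $K$ classes, this number is at most $K(K-1)/2$.
\end{proposition}

\begin{proof}
If pushing down $A_1,\dots,A_m$ turns $R$ into $S$, then
$\sum_i\one_{A_i}$ is non-negative and has gradient $R-S$.
So it equals $p+k$ for a constant $k\ge0$, and $m=\sum_A p(A)+kK$.
Now choose $v^*$ with $p(v^*)=0$, and let $A^*$ be its class.
Then $R\succeq S$, so Theorem~\ref{main} supplies a sequence of moves that
avoids $A^*$, and for this sequence $k=0$.

Finally, $|\nabla p|\le1$ and $G$ is connected, so the values of $p$ form an
interval of integers starting at $0$.
The $i$th smallest of the $K$ numbers $p(A)$ is thus at most $i-1$.
\end{proof}

\section{Edges with capacities.}

The proofs of Felsner and Knauer~\cite{FK1,FK2} treat objects more general
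than orientations.
The argument of Section 2 treats them too.

Define a {\bf weighting} of $G$ as a non-negative integer function $R$ on
$\vec E$.
Call $\vec e$ forward when $R(-\vec e)=0$, so that an edge may now be forward
in both directions or in neither.
Accessibility classes and maximal classes are defined from the forward edges
as before, and pushing down a maximal class $A$ means subtracting
$\nabla\one_A$.

\begin{proposition}
Theorem~\ref{main} remains true when $\cR$ is the set of all weightings that
have the same cycle sums as a given weighting.
\end{proposition}

\begin{proof}
The set $\cR$ is finite, since each $R(\vec e)+R(-\vec e)$ is prescribed.
The first paragraph of the proof of Proposition~\ref{bij} has become the
definition of $\cR$.
The rest of the argument uses only two facts about the values of $R$.
The first is that $R$ vanishes on the reversal of a forward edge, which now
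holds by definition.
The second is that $R(\vec e)\ge1$ when $\vec e$ enters a maximal class,
which holds because $-\vec e$ leaves the class and so is not forward.
\end{proof}

In the language of~\cite{FK1}, a $\Delta$-bond is an integer function $x$ on
the arcs of a directed graph, with $\ell\le x\le u$ for given integer
capacities $\ell,u$, and with a prescribed signed sum around each cycle.
Setting $R(\vec e)=x(\vec e)-\ell(\vec e)$ and
$R(-\vec e)=u(\vec e)-x(\vec e)$ for each arc $\vec e$ identifies the
$\Delta$-bonds with the weightings that have prescribed cycle sums.
So we recover the lattice of $\Delta$-bonds, with its covering relations.

\section{Earlier and related work.}

In 1986, Pretzel~\cite{Pr1}, developing an operation due to Mosesian, proved
that pushing down connects any two orientations with the same circulation.
That result is not used above; it follows from Theorem~\ref{main}.

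In 1993, Propp circulated his proof~\cite{Propp}, which generalizes the
height-functions of Thurston~\cite{Thur} and runs through ten propositions.
He first determines which edges have the same direction in all
$c$-orientations, by contracting the classes and constructing a sequence of
moves that reverses every remaining edge.
He then averages over $\cR$ to obtain real heights that increase strictly
along forward edges between classes.
To find a move from $R$ towards $S$, he maximizes the difference of the
heights and then, subject to that, the height of $R$.
The potential with gradient $R-S$ is his $H_R-H_S$, so the order used here is
his order.
The average cancels in this difference, and (\ref{mono}) does the work of
the double maximization.
Also in 1993, Khuller, Naor, and Klein~\cite{KNK} used potentials to put a
lattice structure on planar flows.

In 2003, Pretzel~\cite{Pr3} published another proof of Theorem~\ref{main}.
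I know that article only through the account in~\cite{Propp}, so the
comparison made here does not extend to it.
In 2007, Knauer~\cite{Knau} studied these lattices by means of potentials,
and described the graphs that give rise to a given lattice.

In 2008, Felsner and Knauer gave two treatments of $\Delta$-bonds, which are
the closest to this note.
The first~\cite{FK1} obtains the covering relations.
It contracts the rigid (that is, forced) edges, shows by induction that a
push of a set splits into pushes of vertices, applies a characterization of
distributive lattices by colorings of their cover graphs, and proves
connectivity by a separate minimal-counterexample argument.
Gon\c{c}alves, Knauer, and L\'ev\^eque~\cite{GKL} later used the same
characterization to prove a dual form of the theorem on surfaces.
The second treatment~\cite{FK2} obtains distributivity directly, from a
bijection with integer potentials and closure under minimum and maximum.
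Proposition~\ref{bij} and the sublattice step above are that argument in
different notation.
By itself it does not identify the covering relations.

In 2009, Ehrenborg and Slone~\cite{ES} gave a geometric proof, through the
periodic graphic arrangement, that each connected component of the poset of
acyclic orientations with a fixed sink is a distributive lattice.

In 2026, Wang and Liu~\cite{WL} described the perfect matchings of a plane
bipartite graph by one-sided inequalities like those defining $L_R$, and
recorded the effect of changing the reference matching.
They reach the covering relations through shortest-path distances and the
order ideals of a poset of height thresholds.

Two ideas are borrowed from the theory of network flows.
The passage from $R$ to $R-\nabla p$ is the usual passage to reduced costs
(see Edmonds and Karp~\cite{EK}), and the use of strong components to
describe a lattice of optimal solutions is familiar from the work of Picard
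and Queyranne~\cite{PQ} on minimum cuts.

The shortest complete proof that I can assemble from these sources takes
distributivity from~\cite{FK2} and the moves from either~\cite{Propp}
or~\cite{FK1}.
In the first case it needs the averaged heights and the double maximization.
In the second it needs the contraction, the splitting of pushes, and the
descent argument for connectivity.
As written, both also need the classification of forced edges to arrive at
Propp's statement in terms of accessibility classes.
The contribution of this note is to remove all of these steps.
Because Proposition~\ref{bij} holds at every $R$, covers need only be found
at the origin, and there they follow from~(\ref{mono}).

\end{document}
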